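\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathtools}
\usepackage[parfill]{parskip}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\lact}{\triangleright}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\title[Rigid modules via a dimension count]
{Rigid and $\tau$-locally free modules via a dimension count}
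\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heng and Pfeifer used coactions of Taft algebras to prove that rigid modules
over their algebras $H(Q,R,n)$ are $\tau$-locally free. We give a short proof
from one exact sequence, the rank--nullity theorem and the Auslander--Reiten
formulas. It works over every field and also for every
Geiss--Leclerc--Schr\"oer algebra $H(C,D,\Omega)$. It therefore settles in full
the question of whether rigid modules over the latter algebras are locally free.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Bbbk$ be an arbitrary field. The algebras in this note are built from
pairs $(S,B)$, where
\begin{enumerate}
\item $S=\prod_{i\in I}H_i$ is a finite product of truncated polynomial algebras
$H_i=\Bbbk[\varepsilon_i]/\langle\varepsilon_i^{c_i}\rangle$ with $c_i\geq 1$;
\item $B$ is a finite dimensional $S$-$S$-bimodule, projective as a left and as
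a right $S$-module; and
\item the tensor power $B^{\otimes\ell}$ over $S$ is zero for large $\ell$.
\end{enumerate}

\begin{Definition}\label{def:H}
For such a pair, let
\[
H(S,B)\coloneqq S\oplus B\oplus B^{\otimes 2}\oplus\cdots
\]
be the tensor algebra. A module $M$ over $H=H(S,B)$ is \emph{rigid} if
$\Ext^1_H(M,M)=0$. It is \emph{locally free} if it is projective over $S$, that
is, if each component $M_i$ is free over $H_i$. It is \emph{$\tau$-locally free}
if all its Auslander--Reiten translates $\tau^kM$, $k\in\mathbb Z$, are locally
free.
\end{Definition}

This class contains the algebras $H(Q,R,n)$ of Heng--Pfeifer \cite{HP}. It also
contains the algebras $H(C,D,\Omega)$ of Geiss--Leclerc--Schr\"oer \cite{GLS17},
for every symmetrisable Cartan matrix $C$, symmetriser $D$ and acyclic
orientation $\Omega$ (see Section~\ref{sec:algebras}). We prove the following.

\begin{Theorem}[=Theorem~\ref{thm:main}]\label{thm:intro}
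Every rigid $H(S,B)$-module is $\tau$-locally free. In particular, this holds
for all algebras $H(Q,R,n)$ and $H(C,D,\Omega)$, over any field.
\end{Theorem}

For $H(Q,R,n)$ over an algebraically closed field with a primitive $n$-th root
of unity, this is the main theorem of \cite{HP}, which is the closest earlier
work. The proof there lets the modules over a Taft algebra act on the module
category. Using Voigt's lemma and a stratification of the module variety, it
shows that a rigid module $M$ is a summand of $P\lact M$ for $P$ non-zero
projective. It then appeals to a theorem of Coulembier--Heng \cite{CH} on
actions of finite tensor categories. Our proof uses none of these ingredients.
The assertion about $P\lact M$ is part of the statement of
\cite[Theorem~5.1]{HP}, so we recover it afterwards in Section~\ref{sec:Taft}.

Geiss--Leclerc--Schr\"oer asked in \cite[after Corollary~6.3]{GLS20} whether all
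rigid $H(C,D,\Omega)$-modules are locally free. For $\tau$-rigid modules this is
a lemma of Demonet \cite[Lemma~6.2]{GLS20}. Pfeifer
\cite[Corollary~3.16]{Pfe25} treated symmetrisers with pairwise coprime entries
over an algebraically closed field of characteristic $0$, and \cite{HP} covers
symmetrisers with entries in $\{1,n\}$. To our knowledge the general case was
open. By \cite[Theorem~1.2(a)]{GLS20}, rank vectors give a bijection from the
isomorphism classes of indecomposable rigid locally free $H(C,D,\Omega)$-modules
to the real Schur roots of $(C,\Omega)$. Theorem~\ref{thm:intro} allows the
words ``locally free'' to be deleted from this statement.

\subsection{Proof overview}
For a rigid module $M$, the standard exact sequence of a tensor algebra gives a
surjection and an injection
\begin{align*}
\delta\colon\Hom_S(M,M)&\twoheadrightarrow\Hom_S(B\otimes_S M,M),\\
\Ext^1_S(M,M)&\hookrightarrow\Ext^1_S(B\otimes_S M,M).
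\end{align*}
Over $S$, stable $\Hom$ and $\Ext^1$ have the same dimension. The injection
therefore forces $\delta$ to be bijective on stable $\Hom$. But
$\delta(\id_M)=0$, so $M$ is projective over $S$. The Auslander--Reiten formulas
then show that $\tau^{\pm1}M$ are rigid again, and we iterate.

Our contribution is this comparison of dimensions (Lemma~\ref{lem:lf}). The
tools are known, and apart from the Auslander--Reiten formulas we include their
proofs. The standard sequence is found in \cite[Chapter~10]{Sch85},
\cite[Proposition~7.1]{GLS17} and \cite[\S3]{Kul17}. The equality of dimensions
over $S$ is an elementary case of the vanishing of Buchweitz's Herbrand
difference; see \cite{BvS12}. Dao \cite[Proposition~5.4]{Dao08} used the
vanishing of the related theta invariant to prove freeness of certain modules
without self-extensions over commutative hypersurfaces. For rigid
$H(C,D,\Omega)$-modules, the passage from locally free to $\tau$-locally free is
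\cite[Proposition~11.4]{GLS17}.

\subsection*{Notation and conventions}
Modules are finite dimensional left modules unless stated otherwise, and $\Bbbk$
acts centrally on bimodules. We write $\otimes$ for $\otimes_S$, $\dim$ for
$\dim_\Bbbk$, and $\DD$ for $\Hom_\Bbbk(-,\Bbbk)$.

\subsection*{Statement on AI usage}
This note, including its proofs, was produced by an AI system.

\section{Preliminaries: stable homomorphisms and extensions}

For modules $X,Y$ over an algebra $A$, let $\sHom_A(X,Y)$ be the quotient of
$\Hom_A(X,Y)$ by the maps that factor through a projective $A$-module. Thus
$\id_X$ vanishes in $\sHom_A(X,X)$ exactly when $X$ is projective.

\subsection{Truncated polynomial algebras}

\begin{Lemma}\label{lem:count}
For all $S$-modules $X$ and $Y$ we have
\[
\dim\sHom_S(X,Y)=\dim\Ext^1_S(X,Y).
\]
\end{Lemma}
\begin{proof}
By additivity we may assume that
$S=\Bbbk[\varepsilon]/\langle\varepsilon^{a+b}\rangle$ and
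$X=S/\langle\varepsilon^a\rangle$, with $a\geq1$ and $b\geq0$. Evaluation at $1$
identifies $\Hom_S(X,Y)$ with $\ker(\varepsilon^a|_Y)$. A map factors through a
projective if and only if it lifts along a fixed surjection $F\to Y$ with $F$
free. As $\ker(\varepsilon^a|_F)=\varepsilon^bF$, these maps correspond to
$\varepsilon^bY$. Computing $\Ext^1$ from the free resolution
$\cdots\to S\xrightarrow{\varepsilon^b}S\xrightarrow{\varepsilon^a}S$ of $X$, we
get
\[
\sHom_S(X,Y)\cong\ker(\varepsilon^a|_Y)/\varepsilon^bY,
\qquad
\Ext^1_S(X,Y)\cong\ker(\varepsilon^b|_Y)/\varepsilon^aY.
\]
Both spaces have dimension $\dim Y-\dim\varepsilon^aY-\dim\varepsilon^bY$.
\end{proof}

\subsection{The Auslander--Reiten formulas}
We use the following textbook facts about $\tau=\DD\operatorname{Tr}$ and
$\tau^{-1}=\operatorname{Tr}\DD$. They hold over any field; see also
\cite[Chapter~IV]{ARS95}.

\begin{Theorem}[{\cite[IV.2.10, IV.2.13, IV.2.14]{ASS06}}]\label{thm:AR}
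Let $X$ and $Y$ be modules over a finite dimensional algebra $A$. Then
\begin{enumerate}
\item $\tau^{-1}\tau X$ is isomorphic to a direct summand of $X$;
\item $\Ext^1_A(X,Y)\cong\DD\sHom_A(\tau^{-1}Y,X)$; and
\item $\Ext^1_A(X,Y)\cong\DD\Hom_A(Y,\tau X)$ if $X$ has projective dimension at
most $1$.
\end{enumerate}
\end{Theorem}

\section{The algebras \texorpdfstring{$H(S,B)$}{H(S,B)}}\label{sec:algebras}

We first check that Definition~\ref{def:H} covers the two families in
Theorem~\ref{thm:intro}.

\begin{Example}[{cf.\ \cite[\S3]{HP}}]
Let $Q$ be a finite acyclic quiver, $R$ a subquiver and $n\geq1$. Put $I=Q_0$,
with $c_i=n$ for $i\in R_0$ and $c_i=1$ otherwise. The algebra $H(Q,R,n)$ is
presented by $Q$ with an extra loop $\varepsilon_i$ at each vertex, and the
relations
\[
\varepsilon_i^{c_i}=0\quad(i\in Q_0),\qquad
\varepsilon_{t(\alpha)}\alpha=\alpha\varepsilon_{s(\alpha)}\quad(\alpha\in R_1).
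\]
For $\alpha\in Q_1$, let $B_\alpha$ be the
$H_{t(\alpha)}$-$H_{s(\alpha)}$-bimodule with one generator $\alpha$, subject to
the second relation if $\alpha\in R_1$ and to no relation otherwise. Then
$B_\alpha$ is $\Bbbk[\varepsilon]/\langle\varepsilon^n\rangle$ or
$H_{t(\alpha)}\otimes_\Bbbk H_{s(\alpha)}$ respectively, so it is free on each
side. Since $Q$ is acyclic, the high tensor powers of
$B=\bigoplus_\alpha B_\alpha$ vanish. The algebras $H(S,B)$ and $H(Q,R,n)$ have
the same generators and relations, and so are isomorphic.
\end{Example}

\begin{Example}
By \cite[Proposition~6.4]{GLS17}, see also \cite[\S3.2]{GLS20}, the algebra
$H(C,D,\Omega)$ with $D=\operatorname{diag}(c_i)$ is the tensor algebra over $S$
of $B=\bigoplus_{(i,j)\in\Omega}{}_iH_j$, where ${}_iH_j$ is an
$H_i$-$H_j$-bimodule that is free of finite rank on each side. Again acyclicity
makes the high tensor powers of $B$ vanish.
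\end{Example}

Now fix $H=H(S,B)$. Because $B$ is projective on each side, the functors
$B\otimes-$ and $-\otimes B$ preserve projective left and right $S$-modules,
respectively. In particular, $H$ is a projective right $S$-module.

An $H$-module is an $S$-module $M$ together with an arbitrary $S$-linear map
$\mu\colon B\otimes M\to M$, written $\mu(b\otimes m)=bm$. To it we attach the
linear map
\[
\delta\colon\Hom_S(M,M)\to\Hom_S(B\otimes M,M),\qquad
\delta(f)=\mu\circ(\id_B\otimes f)-f\circ\mu .
\]

\begin{Proposition}\label{prop:sequence}
Let $M$ be an $H$-module.
\begin{enumerate}
\item There is an exact sequence
\begin{multline*}
\Hom_S(M,M)\xrightarrow{\ \delta\ }\Hom_S(B\otimes M,M)\to\Ext^1_H(M,M)\\
\to\Ext^1_S(M,M)\to\Ext^1_S(B\otimes M,M).
\end{multline*}
\item If $M$ is locally free, then it has projective dimension at most $1$.
\end{enumerate}
\end{Proposition}
\begin{proof}
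Consider the complex of $H$-modules
\begin{equation}\label{eq:standard}
0\to H\otimes B\otimes M\xrightarrow{\ \partial\ }H\otimes M\to M\to0,
\end{equation}
where $\partial(h\otimes b\otimes m)=hb\otimes m-h\otimes bm$ and the next map
is multiplication. Identify $H\otimes B\otimes M$ with the part $\ell\geq1$ of
$H\otimes M=\bigoplus_{\ell\geq0}B^{\otimes\ell}\otimes M$. Then $\partial$ is
the inclusion minus a map that lowers $\ell$, so $\partial$ followed by the
projection onto the part $\ell\geq1$ is unitriangular. Hence $\partial$ is
injective and $H\otimes M=(1\otimes M)\oplus\im\partial$. Multiplication maps
$1\otimes M$ bijectively onto $M$, so \eqref{eq:standard} is exact.

The functor $H\otimes-$ is exact, preserves projectives and is left adjoint to
restriction. Thus $\Ext^j_H(H\otimes X,M)\cong\Ext^j_S(X,M)$ for all $j\geq0$
and all $S$-modules $X$. Applying $\Hom_H(-,M)$ to \eqref{eq:standard} now gives
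(i). If $M$ is projective over $S$, then so is $B\otimes M$, and
\eqref{eq:standard} is a projective resolution. This gives (ii).
\end{proof}

\section{Proof of the main theorem}

\begin{Theorem}\label{thm:main}
If $M$ is a rigid module over $H=H(S,B)$, then $\tau^kM$ is rigid and locally
free for every $k\in\mathbb Z$.
\end{Theorem}

The proof has two steps, of which the first is the essential one.

\begin{Lemma}\label{lem:lf}
Every rigid $H$-module $M$ is locally free.
\end{Lemma}
\begin{proof}
If $f\in\Hom_S(M,M)$ factors through a projective $S$-module $P$, then
$\delta(f)$ factors through the projective $S$-module $(B\otimes P)\oplus P$. So
$\delta$ induces a linear map
\[
\underline{\delta}\colon\sHom_S(M,M)\to\sHom_S(B\otimes M,M).
\]
The middle term of the sequence in Proposition~\ref{prop:sequence}(i) is zero.
Hence $\delta$ and $\underline\delta$ are surjective, and the last map of the
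sequence is injective. By Lemma~\ref{lem:count},
\begin{align*}
\dim\sHom_S(M,M)&=\dim\Ext^1_S(M,M)\\
&\leq\dim\Ext^1_S(B\otimes M,M)=\dim\sHom_S(B\otimes M,M).
\end{align*}
The surjection $\underline\delta$ is therefore injective. Since
$\delta(\id_M)=\mu-\mu=0$, the identity vanishes in $\sHom_S(M,M)$. Thus $M$ is
projective over $S$.
\end{proof}

\begin{Lemma}\label{lem:tau}
If $M$ is a rigid $H$-module, then so are $\tau M$ and $\tau^{-1}M$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:lf} and Proposition~\ref{prop:sequence}(ii), $M$ has
projective dimension at most $1$. Theorem~\ref{thm:AR}(iii) then gives
$\Hom_H(M,\tau M)=0$. By parts (i) and (ii) of the same theorem,
\[
\Ext^1_H(\tau M,\tau M)\cong\DD\sHom_H(\tau^{-1}\tau M,\tau M)=0.
\]
Next, $H^{\mathrm{op}}\cong H(S,B^{\mathrm{op}})$, where $B^{\mathrm{op}}$ is
$B$ with its two actions exchanged. So what we just proved applies to the rigid
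$H^{\mathrm{op}}$-module $\DD M$, and $\tau^{-1}M\cong\DD\tau\DD M$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:tau} and induction on $|k|$, each $\tau^kM$ is rigid. By
Lemma~\ref{lem:lf}, it is locally free.
\end{proof}

Neither of the two projectivity assumptions on $B$ can be omitted.

\begin{Example}
Take $H_1=\Bbbk[\varepsilon]/\langle\varepsilon^2\rangle$ and $H_2=\Bbbk$. Let
$B$ be the one-dimensional $H_1$-$H_2$-bimodule, which is projective only on the
right, and let $A$ be its tensor algebra. The indecomposable projective
$A$-module at the vertex $2$ is rigid, but its component at the vertex $1$ is
the non-free $H_1$-module $B$. Its dual is a rigid $A^{\mathrm{op}}$-module that
is not locally free either.
\end{Example}

\section{The action of Taft algebras on rigid modules}\label{sec:Taft}

Theorem~\ref{thm:intro} is now proved. In this section we add the assertion of
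\cite[Theorem~5.1]{HP} that concerns the Taft action itself. The argument
follows the plan of \cite[Lemmas~5.2 and~5.3]{HP}, with an affine space in place
of the stratified module variety; compare \cite[Remark~3.3]{GLS20}.

Let $\Bbbk$ be algebraically closed with a primitive $n$-th root of unity $q$,
and let $H=H(Q,R,n)$. The Taft algebra is
$T=\Bbbk\langle g,x\rangle/\langle g^n-1,\,x^n,\,gx-qxg\rangle$. For a
$T$-module $X$ and an $H$-module $M$, the $H$-module $X\lact M$ of
\cite[\S4.2]{HP} has components $X\otimes_\Bbbk M_i$. An arrow $\alpha\in Q_1$
acts as $1\otimes_\Bbbk\alpha$, and for $i\in R_0$ the loop $\varepsilon_i$ acts
as $x\otimes_\Bbbk1+g\otimes_\Bbbk\varepsilon_i$. The $n$-th power of the latter
operator is zero by the $q$-binomial theorem. The subcategory $\mathcal{PM}$
consists of the direct summands of finite sums of modules $P\lact N$, with $P$ a
projective $T$-module and $N$ any $H$-module.

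\begin{Proposition}
If $M$ is rigid, then $X\lact M\cong M^{\oplus\dim X}$ for every $T$-module $X$.
In particular, $M$ is a summand of $P\lact M$ for each non-zero projective
$T$-module $P$, and so $M\in\mathcal{PM}$.
\end{Proposition}
\begin{proof}
For $\zeta\in\Bbbk^\times$, let $M^\zeta$ be the twist of $M$ by the
automorphism of $H$ that multiplies each loop by $\zeta$ and fixes the other
generators. We claim that $M^\zeta\cong M$. Both modules are rigid and have the
same dimension vector, so by Lemma~\ref{lem:lf} they are isomorphic over $S$. We
may thus regard them as two points of the affine space
$E=\Hom_S(B\otimes M,M)$. The group $\Aut_S(M)$, which is open in $\Hom_S(M,M)$,
acts on $E$ by $\mu\mapsto f^{-1}\circ\mu\circ(\id_B\otimes f)$, and its orbits
are the isomorphism classes. The differential of the orbit map of $\mu$ at
$f=\id_M$ is the map $\delta$ attached to $\mu$. For a rigid module it is
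surjective by Proposition~\ref{prop:sequence}(i), so the orbit contains a
non-empty open subset of $E$. Any two such subsets meet, which proves the claim.

The element $x$ generates a nilpotent ideal of $T$ with quotient
$\Bbbk[g]/\langle g^n-1\rangle$. So every simple $T$-module is one-dimensional,
with $x$ acting as $0$ and $g$ as some $\zeta\in\Bbbk^\times$. A composition
series of $X$ therefore gives a filtration of $X\lact M$ with $\dim X$
subquotients, each of the form $M^\zeta\cong M$. It splits because
$\Ext^1_H(M,M)=0$.
\end{proof}

\end{document}
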